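# A direct proof that CAT(−1) surfaces are convex surfaces in Fuchsian anti-de Sitter manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labeni proved that every metric of curvature ≤ −1 on a closed surface of genus at least 2 is induced on a convex spacelike surface in a Fuchsian anti-de Sitter manifold. We give a short proof from textbook facts about CAT(−1) spaces. It assumes no smooth or polyhedral realization theorem and no approximation theorem.

## 1. Introduction

Let $S$ be a closed connected oriented surface of genus at least 2, with universal cover $\tilde S$ and deck group $\Gamma$. A *metric of curvature $\le-1$* is a locally CAT(−1) length metric inducing the topology of $S$.

**Theorem** (Labeni [L]). *Let $d$ be a metric of curvature $\le -1$ on $S$. There is a Lorentzian manifold $L$ of sectional curvature $-1$, homeomorphic to $S\times\mathbb R$, containing a convex spacelike surface whose induced metric is isometric to $(S,d)$. Moreover, $L$ can be taken Fuchsian:*
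$$L=\big(S\times(-\tfrac\pi2,\tfrac\pi2),\ \cos^2t\;h-dt^2\big)$$
*for a hyperbolic metric $h$.*

As in [L], *convex spacelike* means that the lift to anti-de Sitter space is convex in an affine chart and has only spacelike support planes. The *induced metric* is the infimum of the lengths of Lipschitz curves in the surface.

### Previous results

Labourie and Schlenker [LS] treated smooth metrics of curvature $<-1$. Fillastre [F] treated cone metrics, by a deformation argument based on infinitesimal rigidity. Fillastre and Slutskiy [FS] proved the flat analogue of the Theorem.

To my knowledge, Labeni's proof, which follows [FS], is the only one in the literature. It triangulates $(S,d)$ using the Alexandrov–Zalgaller theory of bounded integral curvature, estimates the error made by passing to comparison triangles, and smooths the cone points. It then applies [LS] and takes a limit using Mumford's compactness theorem.

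Chowdhury, Hu, Romney and Tsou [CHRT] later reproved and generalized the approximation step, again using a triangulation theorem. Recent non-Fuchsian results concern cone metrics [P] or smooth metrics [PSS].

### What is new

The new contribution is the proof, which simplifies each of the three stages.

1. **Approximation (§3).** We prolong finitely many geodesics and fill the complementary faces with convex hyperbolic polygons. This reproduces any finite set of distances *exactly*. No fine triangulation, error estimate or smoothing is needed.
2. **Existence (§4).** We realize a cone metric by minimizing a sum of vertex heights over a compact finite-dimensional set. This replaces the appeal to [LS], and reproves the anti-de Sitter existence statement of [F] without rigidity theory.
3. **The limit (§§2, 5).** An explicit height bound lets us take the limit of the developing maps on a countable set. No compactness theorem for Fuchsian groups is needed.

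Varying heights over a fixed cone metric is an idea of Volkov. Its combination with edge flips comes from Bobenko and Izmestiev [BI, I]; see [B] for flat spacetimes. Filling a graph with model pieces appears in other settings in [PS, NR]. Statements like Lemma 2 appear in [FS, L, P]; here it is proved by a weak lower semicontinuity argument.

### Tools

A length metric on $S$ and its lift to $\tilde S$ are denoted by the same letter. Put
$$\operatorname{sys}(d)=\inf\{d(p,\gamma p):p\in\tilde S,\ \gamma\in\Gamma\setminus\{1\}\}>0 .$$
A *cone metric* is a metric on $S$ obtained by gluing finitely many hyperbolic triangles side to side, with total angle at least $2\pi$ at every vertex. It has curvature $\le -1$ [BH, II.5].

Besides elementary analysis and surface topology, we use two facts about a metric $d$ of curvature $\le-1$.

**(A)** The space $(\tilde S,d)$ is complete and CAT(−1). Any two points are joined by a unique geodesic, local geodesics are minimizing, and every segment extends to a complete geodesic [BH, II.1.4, II.4.1, II.5.8, II.5.12].

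**(B)** (Reshetnyak's majorization theorem [R, AKP].) For each closed broken geodesic $c$ in $(\tilde S,d)$ there are a compact convex set $P$ in the hyperbolic plane and a 1-Lipschitz map $P\to\tilde S$ that carries the boundary curve of $P$ to $c$, preserving arc length. If $P$ is a segment, its boundary curve runs along it and back.

## 2. Convex graphs

Let $\langle y,y\rangle=-y_0^2+y_1^2+y_2^2$ and $\mathbb H=\{x:\langle x,x\rangle=-1,\ x_0>0\}$. A function on a subset of $\mathbb H$ is *linear* if it is the restriction of a linear form. Along a unit speed geodesic, a linear function satisfies
$$\lambda(s)=\lambda(0)\cosh s+\lambda'(0)\sinh s.\tag{1}$$

Anti-de Sitter space is the quadric $Q=-1$, where $Q(y,z)=\langle y,y\rangle-z^2$. The map $(x,t)\mapsto(x\cos t,\sin t)$ identifies
$$\Omega=\big(\mathbb H\times(-\tfrac\pi2,\tfrac\pi2),\ \cos^2t\;g_{\mathbb H}-dt^2\big)$$
with an open subset of it.

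In the affine chart $(y_1,y_2,z)/y_0$, the graph of $u:\mathbb H\to[0,\pi/2)$ becomes the graph of $\tan u(x)/x_0$ over the Klein disc. Call $u$ *admissible* if this function on the disc is concave. The graph is then convex. Its support planes over $x$ are the planes $z=\lambda(y)$, where $\lambda$ is linear, $\lambda\ge\tan u$, and equality holds at $x$.

Such a $\lambda$ is nonnegative on $\mathbb H$, so (1) gives $|d\lambda|\le\lambda$. On the support plane $t=\arctan\lambda$ we therefore have $|dt|\le\sin t\cos t$, and its metric is at least $\cos^4t\,g_{\mathbb H}$. Hence **all support planes are spacelike**.

A Lipschitz curve $c$ in $\mathbb H$ lifts to the curve $X=(c\cos u(c),\sin u(c))$ on the graph. At an interior time where $X$ is differentiable, it is tangent to every support plane at that point, because it stays on one side of the plane. Thus, almost everywhere,
$$|(\tan u(c))'|\le \tan u(c)\,|c'|,\qquad \cos^4u(c)\,|c'|^2\le Q(X')\le|c'|^2.\tag{2}$$
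In particular $u$ is 1-Lipschitz. Let $d_u(x,y)$ be the infimum of $\int\sqrt{Q(X')}$ over Lipschitz curves $c$ from $x$ to $y$. This is the induced metric of the graph. If $u\le\beta<\pi/2$, then
$$\cos^2\beta\; d_{\mathbb H}\le d_u\le d_{\mathbb H}.\tag{3}$$

A *realization* of $d$ consists of a homomorphism $\rho:\Gamma\to\operatorname{Isom}^+(\mathbb H)$, a $\rho$-invariant admissible function $u$, and a $\rho$-equivariant homeomorphism $\phi:\tilde S\to\mathbb H$ with
$$d_u(\phi p,\phi q)=d(p,q)\quad\text{for all }p,q\in\tilde S.$$
Since $\phi$ conjugates $\rho$ to the deck action, $\mathbb H/\rho(\Gamma)$ is a hyperbolic surface homeomorphic to $S$. The graph of $u$ in $L=\Omega/\rho(\Gamma)$ then satisfies the Theorem. So it suffices to find a realization.

**Lemma 1.** *Define $R>0$ by $\cosh R=2+|\chi(S)|$. Every realization of $d$ satisfies $\tan u\le 2Re^R/\operatorname{sys}(d)$.*

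*Proof.* Let $u(x)>0$. The disc of radius $R$ about $x$ has area greater than $2\pi|\chi(S)|$, so it contains two distinct points of one orbit. On this disc $\tan u\ge e^{-R}\tan u(x)$ by (2), so $\cos u\le e^R/\tan u(x)$. The lift of the segment between the two points therefore has length at most $2Re^R/\tan u(x)$. Its length is also at least $\operatorname{sys}(d)$. ∎

**Lemma 2.** *If admissible functions $u_n\le\beta<\pi/2$ converge locally uniformly to $u$, then $u$ is admissible and $d_{u_n}\to d_u$ pointwise.*

*Proof.* Concavity passes to the limit, so $u$ is admissible. Let $c_n:[0,1]\to\mathbb H$ be uniformly Lipschitz curves converging uniformly to $c$. Let $X_n$ and $X$ be their lifts to the graphs of $u_n$ and $u$. Then $X_n\to X$ uniformly, and the derivatives $X_n'$ are uniformly bounded in $\mathbb R^4$. We claim:

$(*)$ *For almost every $s$, each limit point of $X_n'(s)-X'(s)$ is spacelike or zero.*

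Take $s\in(0,1)$ at which all the curves are differentiable, and choose a support plane $z=\lambda_n(y)$ at $X_n(s)$. The forms $\lambda_n$ are bounded, since $|d\lambda_n|\le\lambda_n\le\tan\beta$ at $c_n(s)$. Their limit points define support planes at $X(s)$. So any limit point of $X_n'(s)$ is tangent to some support plane at $X(s)$. That plane is spacelike, and $X'(s)$ is tangent to it too. This proves $(*)$.

First take $c_n=c$. The limit points in $(*)$ are then multiples of the timelike vector $\partial_t$, so they vanish. By bounded convergence, the length of $X_n$ tends to that of $X$. Hence $\limsup d_{u_n}\le d_u$.

Conversely, fix $x,y$ and pass to a subsequence along which $d_{u_n}(x,y)$ tends to its lower limit $\ell$. Choose $c_n$ from $x$ to $y$ so that $X_n$ has constant speed tending to $\ell$. By (2) and Arzelà–Ascoli, we may assume $c_n\to c$ as above. Then $X_n'\to X'$ weakly in $L^2$, so
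$$\ell^2-\int_0^1Q(X')=\lim_{n}\int_0^1Q(X_n'-X')\ge0 .$$
The inequality follows from $(*)$ and Fatou's lemma, since the integrands are uniformly bounded. By Cauchy–Schwarz, $d_u(x,y)\le\ell$. ∎

## 3. Cone metrics with prescribed distances

**Proposition 3.** *Let $d$ have curvature $\le-1$ and let $F\subset\tilde S$ be finite. There is a cone metric $d'$ on $S$ with $d'=d$ on $F\times F$ and $\operatorname{sys}(d')\ge\operatorname{sys}(d)$.*

*Proof.* Call $K\subset\tilde S$ a *net* if it is connected and is the union of the $\Gamma$-translates of finitely many geodesic segments. These translates form a locally finite family. By (A), any two of them meet in a segment, in a point, or not at all. Taking as vertices the endpoints of the segments and of their pairwise intersections makes $K/\Gamma$ a finite graph embedded in $S$.

The faces of this graph are discs. Otherwise some component of the complement of a regular neighbourhood would have positive genus or at least two boundary circles. It would then contain a simple closed curve that does not separate $S$. Intersection number with that curve is a nonzero homomorphism on $\pi_1S$ vanishing on $\pi_1(K/\Gamma)$. But $\pi_1(K/\Gamma)\to\pi_1S$ is onto, because $K$ is connected.

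Thus $S$ is obtained by attaching finitely many polygons to $K/\Gamma$. In particular, the components of $\tilde S\setminus K$ are bounded.

*Choice of the net.* Fix $o\in\tilde S$. The segments $[o,\gamma o]$, with $\gamma\neq1$ in a finite generating set, define a net $K_0$. Take these segments and all segments joining two points of $F$. Prolong each of them strictly beyond both ends, to a segment with endpoints on $K_0$. This is possible by (A), since the faces of $K_0$ are bounded.

The prolonged segments and their translates form a net $K\supset K_0$. Every point of $K_0$ is interior to one of them, and all their endpoints lie in $K_0$. Therefore **every point of $K$ is interior to a geodesic segment contained in $K$.**

*Filling the faces.* For each face of $K/\Gamma$, apply (B) to the boundary walk of one lift, obtaining a convex set $P$. The walk never turns back on itself, since $K$ has no vertex of degree one. So $P$ is not a segment.

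An arc of $\partial P$ corresponding to an edge $[p,q]$ has length $d(p,q)$, and its endpoints are at least $d(p,q)$ apart. The arc is therefore geodesic, and $P$ is a convex polygon. Triangulate it from an interior point.

Identify each face with its polygon $P$ by a homeomorphism respecting the boundary parametrizations. This gives a metric $d'$ on $S$, glued from hyperbolic triangles, in which the edges of $K$ keep their lengths. The maps from (B) and their translates combine into an equivariant 1-Lipschitz map
$$r:(\tilde S,d')\to(\tilde S,d),\qquad r|_K=\mathrm{id}.$$

Consequently every $d$-geodesic segment in $K$ is a $d'$-shortest path of the same length. This gives $d'=d$ on $F\times F$. It also shows that each vertex of $K$ is interior to a $d'$-shortest path, so its total angle is at least $2\pi$. Finally,
$$d'(p,\gamma p)\ge d(rp,\gamma rp)\ge\operatorname{sys}(d)\quad\text{for }\gamma\ne1.\qquad∎$$

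## 4. Realizing cone metrics

**Proposition 4.** *Every cone metric has a realization.*

Let $g$ be the metric tensor, $T_0$ the given triangulation, $V$ its vertex set, and $\theta_v\ge2\pi$ the angle at $v\in V$. We want $g=\cos^2u\,h-du^2$ with $h$ hyperbolic. So we define
$$h=\frac{g+du^2}{\cos^2u}\tag{4}$$
and adjust $u$ until $h$ has no cone points.

### Roofs

All triangulations below are geodesic for $g$ and have vertex set $V$. Loops and multiple edges are allowed. For a triangulation $T$ and $a\in\mathbb R^V$, let $f=f_{T,a}$ be the continuous function that is linear on each triangle and equals $a$ on $V$. If $a\ge0$, then $0\le f\le\max a$, and $f>0$ if all $a_v>0$.

Each edge $AB$ borders two different triangles, since a triangle folded onto itself would give a vertex of angle less than $\pi$. Lay them out in $\mathbb H$ as $ABC$ and $ABD$, and let $\lambda$ be the linear extension of $f|_{ABC}$. Call the edge a *ridge*, *flat*, or a *valley* according as $\lambda(D)-f(D)$ is positive, zero or negative. Equivalently, the two inward normal derivatives of $f$ along the edge have negative, zero or positive sum.

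If the quadrilateral $ACBD$ has angles less than $\pi$ at $A$ and $B$, we can *flip* the edge, replacing it by $CD$. Flipping a flat edge does not change $f$. Flipping a valley increases $f$ inside the quadrilateral: in the Klein model, the graph of $f/x_0$ passes from the two lower faces of a tetrahedron to the two upper faces.

A *roof* is a pair $(T,a)$ with $a\in[0,1)^V$ and no valleys. For a roof, put $u=\arcsin f$ and define $h$ by (4). On a triangle of $T$, placed in $\mathbb H$, consider the map
$$x\longmapsto\frac{(x,f(x))}{\sqrt{1-f(x)^2}}=\Big(\frac{x}{\cos u},\ \tan u\Big)\tag{5}$$
into hyperbolic 3-space $\{\langle y,y\rangle+z^2=-1,\ y_0>0\}$. It is a linear injection followed by normalization, so its image is a geodesic triangle. Differentiating shows that it pulls the hyperbolic metric back to $h$.

Thus **each triangle of $T$ is a hyperbolic triangle for $h$, and $\tan u$ is linear on it for $h$.** Let $\omega_v$ be the total $h$-angle at $v$. It depends only on $f$, and is continuous in $a$ for fixed $T$. We seek a roof with all $\omega_v=2\pi$.

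**Lemma 5.**

(a) *A roof with $a\neq0$ has $f>0$, and only finitely many triangulations occur in such roofs.*

(b) *There is a roof with $\omega_v\le\pi$ for all $v$.*

*Proof.* At the midpoint of an edge $AB$ of length $\ell$, the value of $f_{T,a}$ is $(a_A+a_B)/(2\cosh(\ell/2))$. So whenever $f=f_{T,a}>0$,
$$\cosh(\ell/2)\le\max f/\min f.\tag{6}$$
By (A), an edge is determined by the endpoints of a lift. A bound on $\max f/\min f$ therefore leaves only finitely many possible triangulations.

(a) From an interior point of a triangle, the geodesic rays in all but countably many directions miss $V$. Along such a ray, $f''=f$ apart from downward jumps of $f'$ at edges. Hence
$$0\le f(s)\le f(0)\cosh s+f'(0)\sinh s\qquad(s\ge0),$$
and so $f'(0)\ge-f(0)$. It follows that $|df|\le f$ on every triangle, and $\max f\le e^{\operatorname{diam}(S,g)}\min f$. Now use (6).

(b) Take $a=\mathbf 1=(1,\dots,1)$. Then every valley $AB$ can be flipped. Indeed, suppose the quadrilateral has angle at least $\pi$ at $A$. Then $A$ lies in the triangle $BCD$, so $A=b_1B+b_2C+b_3D$ with $b_i\ge0$. Since $\langle x,y\rangle<-1$ for distinct points of $\mathbb H$, we have $\sum b_i<1$. But $\lambda(B)=\lambda(C)=1>\lambda(D)$, so $1=\lambda(A)\le\sum b_i$, a contradiction.

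Starting from $T_0$, flip valleys as long as there are any. The function $f$ increases and stays at most 1, so by (6) the process stops, at some $T$. For $0<m<1$, the pair $(T,m\mathbf 1)$ is a roof. As $m\to1$, the vertices of each triangle (5) tend to three distinct ideal points, so its angles tend to 0. ∎

Let $e_w$ be the basis vector of $\mathbb R^V$ corresponding to $w\in V$.

**Lemma 6.** *Let $(T,a)$ be a roof.*

(a) *If all $\omega_v<2\pi$, every flat edge can be flipped.*

(b) *If $(T,a-se_w)$ is a roof for $0\le s\le\varepsilon$, then $\omega_v$ is nonincreasing in $s$ for each $v\ne w$.*

*Proof.* By (4), $h$-angles are angles on the graph of $u$ in the Riemannian product $g+dt^2$. Parametrize the directions at $v$ by $\xi\in\mathbb R/\theta_v\mathbb Z$, and let $\tan\psi(\xi)$, with $|\psi|<\pi/2$, be the derivative of $u$ in direction $\xi$. Then $\omega_v$ is the length of the closed curve $\xi\mapsto(\xi,\psi(\xi))$ in the spherical metric
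$$\cos^2\psi\,d\xi^2+d\psi^2 .$$
We call $\xi$ longitude and $\psi$ latitude. The curve is a polygon, with one great-circle arc for each triangle corner at $v$.

(a) Suppose the quadrilateral of a flat edge has angle at least $\pi$ at an endpoint $v$ of that edge. Then $f$ is linear on a sector of angle $\pi$ at $v$. The corresponding part of the polygon is half a great circle, so it has length $\pi$ and its ends have opposite latitudes.

The rest of the polygon spans $\theta_v-\pi\ge\pi$ in longitude. Compressing this interval linearly to length $\pi$ does not increase length, and gives a path between antipodal points of the unit sphere. So the rest has length at least $\pi$, and $\omega_v\ge2\pi$, a contradiction.

(b) As $s$ grows, $f$ does not increase and $f(v)$ is fixed. So the corners of the polygon keep their longitudes, while their latitudes vary smoothly and do not increase.

At a corner, let $\alpha_1,\alpha_2\in(0,\pi)$ be the angles between the two sides and the downward meridian. Then $\cot\alpha_i=-\nu_i\cos\psi$, where $\nu_1,\nu_2$ are the inward normal derivatives of $u$ along the corresponding edge, taken at $v$. There are no valleys, so $\nu_1+\nu_2\le0$, and hence $\alpha_1+\alpha_2\le\pi$. By the first variation of length,
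$$\frac{d\omega_v}{ds}=\sum_{\text{corners}}(\cos\alpha_1+\cos\alpha_2)\,\frac{d\psi}{ds}\le0.\qquad∎$$

### Proof of Proposition 4

Choose $m<1$ bounding the heights $a_v$ of the roof in Lemma 5(b). For $\pi\le\kappa<2\pi$, let $\mathcal R_\kappa$ be the set of roofs with $a_v\le m$ and $\omega_v\le\kappa$ for all $v$. It is nonempty. It contains no roof with $a=0$, since such a roof has $\omega_v=\theta_v$.

By Lemma 5(a), its members have positive heights and use only finitely many triangulations. For each triangulation, the conditions on $a\in[0,m]^V$ are closed. So some member of $\mathcal R_\kappa$ minimizes $\sum_v a_v$. Let $a$ be its height vector and $f$ its function.

**We claim that all $\omega_v=\kappa$.** Suppose $\omega_w<\kappa$. Every triangulation $T$ with $f_{T,a}=f$ gives a roof, since the absence of valleys is a property of $f$. Among these finitely many triangulations, choose $T$ maximizing $\int_S f_{T,-e_w}\,d\mathrm{area}_g$.

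By Lemma 6(a), an edge that is flat for $f$ can be flipped, and this does not change $f$. By maximality, such an edge is not a valley of $f_{T,-e_w}$. All other edges are ridges of $f$, and remain ridges under small changes of $a$. Hence $(T,a-se_w)$ is a roof for small $s>0$. It lies in $\mathcal R_\kappa$, by continuity at $w$ and by Lemma 6(b) at the other vertices. This contradicts minimality and proves the claim.

Now let $\kappa\to2\pi$. Along a sequence, $T$ is constant and $a$ converges in $[0,m]^V$. The limit is a roof with all $\omega_v=2\pi$. Its metric $h$ is a hyperbolic metric on $S$ without cone points. Let $\phi:\tilde S\to\mathbb H$ be its developing homeomorphism and $\rho$ its holonomy, and regard $u$ as a $\rho$-invariant function on $\mathbb H$.

It remains to check convexity. At a point of an edge, let $\tau$ and $\nu$ be the tangential and inward normal derivatives of $u$ for $g$. The inward normal derivative for $h$ is
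$$\frac{\nu\cos u}{\sqrt{(1+\tau^2)(1+\tau^2+\nu^2)}} .$$
This is odd and increasing in $\nu$, and $u$ and $\tau$ are the same on both sides of the edge. So the two inward normal derivatives still have nonpositive sum for $h$.

Thus $\tan u$ is piecewise linear on $\mathbb H$ with no valleys. On the Klein disc, $\tan u/x_0$ is therefore concave along every segment missing the vertices, and by continuity along every segment. So $u$ is admissible. By (4), its graph has metric $\cos^2u\,h-du^2=g$ on every triangle. Hence $(\rho,u,\phi)$ is a realization. ∎

## 5. Proof of the Theorem

Choose a countable dense $\Gamma$-invariant set $E\subset\tilde S$, a point $o\in E$, and finite sets $F_n$ increasing to $E$. Proposition 3 gives cone metrics $d_n$ with $d_n=d$ on $F_n\times F_n$ and $\operatorname{sys}(d_n)\ge\operatorname{sys}(d)$. Proposition 4 gives realizations $(\rho_n,u_n,\phi_n)$ of $d_n$. Normalize them by isometries of $\mathbb H$ so that $\phi_n(o)$ is a fixed point $x_*$.

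By Lemma 1, $u_n\le\beta$ for a single $\beta<\pi/2$. By (3), the sequence $\phi_n(p)$ is bounded for each $p\in E$. In particular $\rho_n(\gamma)x_*=\phi_n(\gamma o)$ is bounded for each $\gamma$, so $\rho_n(\gamma)$ stays in a compact set of isometries. The functions $u_n$ are 1-Lipschitz. Along a diagonal subsequence, therefore,
$$u_n\to u\ \text{ locally uniformly},\qquad \rho_n\to\rho\ \text{ on }\Gamma,\qquad\phi_n\to\phi\ \text{ on }E .$$
The limit $\rho$ is a homomorphism, $u$ is admissible and $\rho$-invariant, and $\phi$ is equivariant. By Lemma 2 and (3), for $p,q\in E$,
$$d_u(\phi p,\phi q)=\lim_n d_{u_n}(\phi_np,\phi_nq)=\lim_n d_n(p,q)=d(p,q).$$

By (3), $d_u$ is complete and induces the usual topology of $\mathbb H$. So $\phi$ extends to an equivariant isometric embedding $(\tilde S,d)\to(\mathbb H,d_u)$. Its image is closed because $\tilde S$ is complete, and open by invariance of domain. Hence $\phi$ is a homeomorphism onto $\mathbb H$, and $(\rho,u,\phi)$ is a realization of $d$. ∎
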